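\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\vb}{\overline{v}}
\newcommand{\hb}{\overline{h}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}(\xi)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bH}{\boldsymbol{H}^{-2}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tR}{\widetilde{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{inftheorem}[theorem]{Informal Theorem}
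\numberwithin{equation}{section}

\title{A short proof of flocking for reduced stochastic Cucker--Smale SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora, Cornalba and Djurdjevac proved that reduced SPDE models of stochastic Cucker--Smale dynamics in one dimension flock outside an event of exponentially small probability. We give a short, self-contained proof with a stronger bound. For environmental noise, we add three times the alignment defect to the energy norm and show that a power of this sum is a supermartingale until the sum reaches the critical level. The flocking theorem then follows from the maximal inequality, with no moment estimates. A similar sum handles independent noise, where we also obtain pathwise flocking. Finally, we derive the error bound between the SPDE and the particle system from the continuity equation.
\end{abstract}

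\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of continuum models for the stochastic Cucker--Smale system on a circle $\T$,
\begin{equation}\label{eq:particles}
\dd x_i=v_i\dd t,\qquad
\dd v_i=\frac1N\sum_{l=1}^N a(x_i-x_l)(v_l-v_i)\dd t+\sigma(v_i-\vb)\dd B_i,\qquad 1\le i\le N.
\end{equation}
Here $a$ is an even interaction kernel and $\vb$ is the mean velocity. The noise is \emph{environmental}, or common, if all the $B_i$ equal one Brownian motion $B$. It is \emph{independent} if the $B_i$ are independent Brownian motions.

For both noises, Arora, Cornalba and Djurdjevac \cite{ACD} study reduced SPDEs for the mass density $\rho$ and the momentum density $j$. Flocking for these equations means that $j-\vb\rho\to0$ in $L^2$. This defect is damped as long as $\|\rho\|$ stays below a threshold. The difficulty is to show that the threshold is unlikely ever to be reached.

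\subsection{Mathematical strategy and main results}

We work with three objects:
\begin{itemize}
\item the alignment defect $U=\|j-\vb\rho\|$;
\item the energy norm $R=(\vb^2\|\rho\|^2+\|j\|^2)^{1/2}$;
\item the first time $\tau$ at which $R$ reaches a threshold $M$ (or, for independent noise, at which $\vb$ has moved too far).
\end{itemize}
The argument has three steps.
\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*]
\item The fields $j\mp\vb\rho$ are transported at opposite speeds. Following them removes all derivatives from the SPDE, and gives well-posedness and the It\^o formulas for $U$ and $R$.
\item Before $\tau$, the norm $R$ grows at a rate proportional to $U$, while $U$ decays at a rate proportional to $U$. In a suitable sum of the two, the decay pays for the growth.
\item The maximal inequality for supermartingales bounds the probability that this sum reaches $M$.
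\end{enumerate}

\begin{inftheorem}[Environmental noise]
Let $a$ be a perturbation of a constant $C_a\ge\sigma^2$. Then $(R+3U)^{1+C_a/\sigma^2}$ is a supermartingale until $R+3U$ reaches $M$. The SPDE therefore flocks outside an event of probability at most
\[
\Big(\frac{R_0+3U_0}{M}\Big)^{1+C_a/\sigma^2}
\]
(Theorem \ref{thm:main}). This implies the main flocking theorem \cite[Theorem 2.17]{ACD} for all its admissible parameters (Corollary \ref{cor:ACD}). The error bound \cite[Theorem 2.20]{ACD} holds under fewer hypotheses (Theorem \ref{thm:error}).
\end{inftheorem}

\begin{inftheorem}[Independent noise]
For a constant kernel, small noise and small data, the SPDE flocks in mean square and pathwise outside an event of probability at most $3\exp(-cN/\sigma^2)$ (Theorem \ref{thm:iid}). This implies \cite[Theorem 3.8]{ACD}.
\end{inftheorem}

We use no result of \cite{ACD}. The flocking theorem for environmental noise is proved in Appendices \ref{app:wp} and \ref{app:main}. The other appendices treat the companion results.

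\subsection{Literature review}

The particle model goes back to Cucker and Smale \cite{CS}. Flocking under multiplicative noise was studied by Ahn and Ha \cite{AH} and by Cattiaux, Delebecque and P\'ed\`eches \cite{CDP}, who compare the velocity spread with a geometric Brownian motion. The reduced equations were introduced by Zimper, Cornalba, Djurdjevac Conrad and Djurdjevac \cite{ZCDD}, who proved flocking and an error bound in the absence of noise.

The closest work is \cite{ACD}, which contains the only earlier proofs of the stochastic results that we know of. There, $U$ is bounded by a stochastic comparison theorem. High moments of $R$ are then estimated by H\"older's inequality and a nonlinear Gr\"onwall lemma, and Markov's inequality is applied at a tuned exponent. We keep the stopping times of \cite{ACD} and the convolution estimate \eqref{eq:f}, which comes from \cite{ZCDD,ACD}. For independent noise we also take from \cite{ACD} the closed equation for the mean velocity and the device of adding a norm of the kinetic variable to $U^2$ and $R^2$. A bound for $R_0+3U_0$ already appears in their smallness condition on the data. What we add is that $R+3U$ is itself a Lyapunov function, which makes the moment estimates unnecessary.

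The general tools are classical. Ha and Liu \cite{HL} proved flocking of deterministic particles by adding a decaying quantity to a function of a growing one, and our functional is modelled on theirs. Exit bounds from supermartingale Lyapunov functions are developed in \cite{Kus} and rest on Ville's inequality \cite{Vil}. Exit times of geometric Brownian motion were used for global existence of SPDE solutions in \cite{GV}. Step 1 is the method of the moving frame \cite{FTT}, applied to the Riemann invariants of the wave equation.

\subsection{Notation and standard facts}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\T)$. Sobolev norms are $\|f\|_{H^s}^2=\sum_n(1+n^2)^s|f_n|^2$, where the $f_n$ are the orthonormal Fourier coefficients and $n$ runs over the frequencies. Translation is $T_yf=f(\cdot-y)$. Throughout,
\[
u=j-\vb\rho,\qquad w=j+\vb\rho,\qquad U=\|u\|,\qquad
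R^2=\vb^2\|\rho\|^2+\|j\|^2=\tfrac12\big(\|u\|^2+\|w\|^2\big).
\]
In particular $U\le\sqrt2R$.

The filtration $(\cF_t)$ satisfies the usual conditions, all Brownian motions are $(\cF_t)$-Brownian motions, all initial data are $\cF_0$-measurable, and $\sigma\ne0$. A \emph{solution} is an adapted process with continuous $L^2$ paths which satisfies the equations mode by mode. If its paths are continuous in $H^1$, the equations hold in $L^2$ and the solution is strong.

Besides It\^o's formula, we use three standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:sde} \emph{Hilbert-space SDEs} (\cite[Chapter 7]{DZ} with localisation; see also \cite{Tap}). Consider $\dd y=b(t,y)\dd t+G(t,y)\dd W$ with predictable coefficients and Hilbert--Schmidt $G$. Suppose the coefficients are bounded and Lipschitz on balls, uniformly in $\omega$ and locally uniformly in $t$. Then there is a unique continuous solution up to a lifetime $\zeta$, and it is unbounded on $[0,\zeta)$ if $\zeta<\infty$. If, before a bounded stopping time $\varrho$, the coefficients along the solution are at most $C(1+|y|)$, then $\zeta>\varrho$ and $\EE\sup_{t\le\varrho}|y_t|^2\le C'(1+\EE|y_0|^2)$.

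\item\label{F:ville} \emph{The maximal inequality} \cite{Vil,RY}. A continuous nonnegative local supermartingale $Z$ converges almost surely, and satisfies $\EE Z_t\le\EE Z_0$ and $\PP(\sup_tZ_t\ge r\mid\cF_0)\le Z_0/r$. In particular, let $m$ be a continuous local martingale with $m_0=0$ and $\langle m\rangle_\infty\le c$, where $c$ is $\cF_0$-measurable. Taking $Z=\exp(\lambda m-\lambda^2\langle m\rangle/2)$ with $\lambda=r/c$ gives
\[
\PP\big(\sup\nolimits_t m_t\ge r\mid\cF_0\big)\le e^{-r^2/(2c)}.
\]

\item\label{F:gbm} \emph{Geometric Brownian motion} \cite{RY}. If $Y\ge0$ and $\dd(Y^2)=(2c_t+\sigma^2)Y^2\dd t+2\sigma Y^2\dd B$ with $c$ predictable and locally bounded, then
\[
Y_t=Y_0\exp\Big(\int_0^tc_s\dd s+\sigma B_t-\tfrac12\sigma^2t\Big),
\qquad\text{so}\qquad \dd Y=cY\dd t+\sigma Y\dd B.
\]
For $\mu>0$, the process $\Gamma^\mu_t=\exp(-\mu t+\sigma B_t-\sigma^2t/2)$ is independent of $\cF_0$, tends to zero almost surely, and satisfies
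\[
\EE\Gamma^\mu_t=e^{-\mu t},\qquad \EE(\Gamma^\mu_t)^2=e^{(\sigma^2-2\mu)t},\qquad
\PP\big(\sup\nolimits_t\Gamma^\mu_t\ge r\big)=r^{-1-2\mu/\sigma^2}\quad(r\ge1).
\]
\end{enumerate}

\section{The reduced SPDE model for common noise}

\subsection{The model and its initial condition}

Fix a constant $\vb\ne0$ and an even kernel $a=C_a+\theta g$, with $C_a>0$, $\theta\ge0$ and $g\in L^2$. The model is
\begin{equation}\label{eq:spde}
\begin{cases}
\dd\rho=-\partial_xj\dd t,\\
\dd j=\big[\rho(a*j)-j(a*\rho)-\vb^2\partial_x\rho\big]\dd t+\sigma(j-\vb\rho)\dd B,
\end{cases}
\end{equation}
with data $\rho_0,j_0\in L^2$ such that $\int\rho_0=1$ and $\int j_0=\vb$. As in \cite{ACD}, put
\[
M=\frac{C_a|\vb|}{4\theta\|g\|},\qquad \tau=\inf\{t\ge0:R_t\ge M\}.
\]
For a constant kernel, that is $\theta g=0$, we set $M=\tau=\infty$.

\subsection{SPDE flocking results in 1D}

\begin{proposition}\label{prop:wp}
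Equation \eqref{eq:spde} has a unique maximal solution, and this solution is defined at every finite time $t\le\tau$. If $\rho_0,j_0\in H^1$, its paths are continuous in $H^1\times H^1$ throughout its lifetime.
\end{proposition}

\begin{theorem}[Flocking]\label{thm:main}
The solution of \eqref{eq:spde} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $t\le\tau$ we have $U_t\le U_0\Gamma_t^{C_a/2}$. Hence $U_t\to0$ almost surely on $\{\tau=\infty\}$, and
\[
\EE\big[\mathbf 1_{\{\tau=\infty\}}U_t^2\big]\le e^{(\sigma^2-C_a)t}\,\EE U_0^2.
\]
For a constant kernel, $U_t=U_0\Gamma_t^{C_a}$ and $\EE U_t^2=e^{(\sigma^2-2C_a)t}\EE U_0^2$.
\item If $\sigma^2\le C_a$, then
\begin{equation}\label{eq:main}
\PP(\tau<\infty\mid\cF_0)\le\Big(\frac{R_0+3U_0}{M}\Big)^{1+C_a/\sigma^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) gives the flocking conclusions of \cite[Theorems 2.11 and 2.17, Proposition 2.15]{ACD}. The next corollary gives the two stopping time estimates: (i) is that of their Theorem 2.17, and (ii) is that of their Proposition 2.15.

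\begin{corollary}\label{cor:ACD}
Let $M<\infty$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $R_0\le R_*$ almost surely, where $R_*$ is a constant with $(1+3\sqrt2)R_*<M$. Put $D=(M-R_*)/(\sqrt2R_*)$. Let $0<\alpha<(D-3)/(D+\sqrt2)$ and $2\sigma^2<\alpha C_a$. Then
\[
\PP(\tau=\infty)\ge1-\exp\Big(-\frac{\alpha C_a|\log\chi(\alpha)|}{\sigma^2}\Big),\qquad
\chi(\alpha)=\frac{R_*}{M}\Big(1+\sqrt2\,\frac{3+\sqrt2\alpha}{1-\alpha}\Big).
\]
\item If $\sigma^2\le C_a$ and $2\EE R_0^2+18\EE U_0^2\le M|\vb|$, then $\PP(\tau=\infty)\ge1-4\theta\|g\|/C_a$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:sharp}
The order $C_a/\sigma^2$ of the exponent in \eqref{eq:main} is optimal. We check at the end of Appendix \ref{app:main} that, for $M<\infty$,
\[
\PP(\tau<\infty\mid\cF_0)\ge\min\Big\{1,\frac{U_0}{\sqrt2M}\Big\}^{1+3C_a/\sigma^2}.
\]
\end{remark}

\subsection{Error analysis in 1D}

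Suppose in addition that $a$ is Lipschitz and $a_{\min}=\min a>0$. Let $(x_i,v_i)$ solve \eqref{eq:particles} with $B_i=B$ and initial mean velocity $\vb$. Let $\phi_\ve$ be any smooth probability density on $\T$, for example a von Mises kernel, and put
\[
\rho_\ve=\frac1N\sum_i\phi_\ve(\cdot-x_i),\qquad
j_\ve=\frac1N\sum_iv_i\,\phi_\ve(\cdot-x_i),\qquad
S^2=\frac1N\sum_i(v_i-\vb)^2.
\]
We measure the error $\Delta=(\rho-\rho_\ve,j-j_\ve)$ in the norm $\|(f,h)\|_{\bH}^2=\vb^2\|f\|_{H^{-2}}^2+\|h\|_{H^{-2}}^2$. Let $c_\T<\infty$ be the $H^{-1}$ norm of a Dirac mass.

\begin{theorem}\label{thm:error}
For every $\sigma$, $N$ and $\phi_\ve$,
\begin{multline*}
\EE\sup_{t\ge0}\|\Delta(t\wedge\tau)\|_{\bH}\le\sqrt2\,\EE\|\Delta(0)\|_{\bH}\\
+\Big(1+\frac{\sigma^2+3|\vb|}{C_a}\Big)\EE U_0
+c_\T\Big(1+\frac{\sigma^2+3|\vb|}{2a_{\min}}\Big)\EE S_0.
\end{multline*}
\end{theorem}

\begin{remark}
Theorem 2.20 of \cite{ACD} assumes $\sigma^2<\min\{C_a,2a_{\min}\}$. Its bound, which holds up to a constant depending on $a$, $\vb$ and $\T$, is
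\[
\EE\|\Delta(0)\|_{\bH}+\frac{2(\EE U_0^2)^{1/2}}{C_a-\sigma^2}+\frac{2R_v}{2a_{\min}-\sigma^2}
\]
plus three further nonnegative terms, where $R_v^2=\max_i\EE(v_i(0)-\vb)^2$. Since $\EE U_0\le(\EE U_0^2)^{1/2}$ and $\EE S_0\le R_v$, Theorem \ref{thm:error} implies this bound without the further terms. It needs no assumption on the Fourier coefficients of $a$.
\end{remark}

\section{The reduced SPDE model for i.i.d.\ noise}

\subsection{The model}

Let $a\equiv C_a>0$ and $\gamma=2C_a-\sigma^2(1-2/N)$. The model now includes a kinetic variable $k$, and the mean velocity $\vb_t=\int j(t)$ is random:
\begin{equation}\label{eq:iid}
\begin{cases}
\dd\rho=-\partial_xj\dd t,\\
\dd j=\big[C_a(\vb\rho-j)-\vb^2\partial_x\rho\big]\dd t+\sigma N^{-1/2}\sqrt k\dd\xi,\\
\dd k=-(\gamma k+\vb\,\partial_xk)\dd t.
\end{cases}
\end{equation}
The noise is $\xi=\sum_z\sqrt{\lambda_z}\,e_z\beta_z$. The $\beta_z$ are independent Brownian motions, the $e_z$ are orthonormal and uniformly bounded, and $0<\Tr=\sum_z\lambda_z<\infty$. The data lie in $L^2$, with $k_0\ge0$, $\int\rho_0=1$ and $\vb_0\ne0$ deterministic. In this section and in Appendices \ref{app:wp-iid} and \ref{app:iid}, we use the threshold and stopping time
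\[
M=|\vb_0|\sqrt{\Tr},\qquad
\tau=\inf\big\{t\ge0:R_t\ge M\ \text{ or }\ |\vb_t-\vb_0|\ge|\vb_0|/2\big\}
\]
from the proof of \cite[Theorem 3.8]{ACD}. We also put
\[
\cS^2=\sigma^2N^{-1}\Tr,\qquad K=|\T|^{1/2}\big(\sup\nolimits_z\|e_z\|_\infty^2+4\sup\nolimits_z\lambda_z\big).
\]

\subsection{SPDE flocking results in 1D}

The first statement contains \cite[Theorem 3.5]{ACD}.

\begin{proposition}\label{prop:wp-iid}
If $\sqrt{k_0}\in H^1$, then \eqref{eq:iid} has a unique solution up to the first zero of $\vb$, and $k\ge0$. If also $\rho_0,j_0\in H^1$ and $\sum_z\lambda_z\|e_z\|_{W^{1,\infty}}^2<\infty$, its paths are continuous in $(H^1)^3$. In that case, for deterministic data,
\[
\EE\sup_{t\le\varrho}\big(\|\rho\|_{H^1}^2+\|j\|_{H^1}^2\big)<\infty
\]
for each bounded stopping time $\varrho$ up to which $|\vb|$ stays above a positive constant.
\end{proposition}

\begin{theorem}\label{thm:iid}
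Assume $\gamma\ge\frac32C_a$ and $4K\cS^2\le C_a$. Any solution of \eqref{eq:iid} defined up to $\tau$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Almost surely on $\{\tau=\infty\}$ we have $\sup_te^{C_at}U_t^2<\infty$. Moreover,
\[
\EE\big[\mathbf 1_{\{\tau=\infty\}}U_t^2\big]\le e^{-C_at}\,\EE\big[U_0^2+\|k_0\|\big].
\]
\item On the event $\{(R_0^2+\|k_0\|)^{1/2}+2(U_0^2+\|k_0\|)^{1/2}\le M/2\}$,
\begin{equation}\label{eq:iid-prob}
\PP(\tau<\infty\mid\cF_0)\le3\exp\Big(-\frac{\gamma N\vb_0^2}{120K\sigma^2\|k_0\|}\Big),
\end{equation}
where the right side is zero if $k_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These hypotheses follow from the smallness conditions in \cite[Assumption 3.7]{ACD}. Since $\|k_0\|\le\|k_0\|_{H^1}$, part (a) gives the flocking estimate of \cite[Theorem 3.8]{ACD}, with $\delta=1$. That theorem bounds $\PP(\tau<\infty)$ by a multiple of
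\[
\exp\{-C(\sigma^2N^{-1}\gamma^{-1}\vb_0^2)^{-\alpha}\}+\exp\{-\cS^{-2}\}
\]
for some $C,\alpha>0$. If $\|k_0\|\le R_*^2$, as assumed there, then \eqref{eq:iid-prob} is at most three times the first term, with $\alpha=1$ and $C=\vb_0^4/(120KR_*^2)$. If $\|k_0\|\le\gamma M^2/(120K)$, it is also at most three times the second term. The pathwise statement in (a) is not obtained in \cite{ACD}.
\end{remark}

\section{Conclusion and future work}

For both noises, the flocking theorem reduces to one differential inequality for a sum of two norms. We have not treated dimensions $d>1$, nor the discretised model with independent noise and a non-constant kernel, for which \cite[Remark 3.9]{ACD} sketches a conditional result. It would be of interest to close the gap between the exponents in \eqref{eq:main} and Remark \ref{rem:sharp}.

\appendix

\section{Well-posedness for the common noise case}\label{app:wp}

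We first remove the transport terms.

\begin{lemma}\label{lem:frame}
Let $\vb$ be continuous and adapted, and put $D_t=\int_0^t\vb_s\dd s$. Let $F$ and $G_z$ be predictable, with $\|F\|+\sum_z\|G_z\|^2$ locally bounded. A continuous adapted $L^2$-valued process $y$ solves
\[
\dd y=(\pm\vb\,\partial_xy+F)\dd t+\sum\nolimits_zG_z\dd\beta_z
\]
if and only if $\hat y=T_{\pm D}y$ solves $\dd\hat y=T_{\pm D}F\dd t+\sum_zT_{\pm D}G_z\dd\beta_z$. In that case
\[
\dd\|y\|^2=\Big(2\ip yF+\sum\nolimits_z\|G_z\|^2\Big)\dd t+2\sum\nolimits_z\ip y{G_z}\dd\beta_z.
\]
\end{lemma}

\begin{proof}
The operator $T_{\pm D}$ multiplies the mode of frequency $n$ by $e^{\mp inD}$, so the equivalence is the product rule. The identity is It\^o's formula for $\|\hat y\|^2$, because translations are isometries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
Put $F=\rho(a*j)-j(a*\rho)=\rho(a*u)-u(a*\rho)$, and note that $\rho=(w-u)/(2\vb)$. Then \eqref{eq:spde} is equivalent to
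\begin{equation}\label{eq:uw}
\dd u=(\vb\,\partial_xu+F)\dd t+\sigma u\dd B,\qquad
\dd w=(-\vb\,\partial_xw+F)\dd t+\sigma u\dd B.
\end{equation}
The term $F$ is bilinear in $(\rho,u)$, and $\|a*h\|_\infty\le\|a\|\|h\|$ gives
\[
\|F\|\le2\|a\|\|\rho\|\|u\|,\qquad
\|\partial_xF\|\le2\|a\|\big(\|\partial_x\rho\|\|u\|+\|\rho\|\|\partial_xu\|\big).
\]
By Lemma \ref{lem:frame}, the system \eqref{eq:uw} is therefore an SDE for $(T_{\vb t}u,T_{-\vb t}w)$ whose coefficients are bounded and Lipschitz on balls, both in $L^2\times L^2$ and in $H^1\times H^1$. Fact \ref{F:sde} gives a unique maximal $L^2$ solution. If its lifetime is finite, then $R$ is unbounded, and so reaches any finite $M$ earlier. While $R$ is bounded, the coefficients grow linearly in $H^1$. Thus for $H^1$ data the two lifetimes agree.

Integrating the equations in space gives $\int\rho=1$. Since $a$ is even, $\int F=0$, so $\dd\int u=\sigma(\int u)\dd B$ and hence $\int u=0$. Consequently
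\begin{equation}\label{eq:f}
F=-C_au+f,\qquad f=\theta\big[\rho(g*u)-u(g*\rho)\big],\qquad
\|f\|\le2\theta\|g\|\|\rho\|U\le\frac{C_aR}{2M}\,U.
\end{equation}
For a constant kernel $f=0$, so the coefficients grow linearly and the solution is global.
\end{proof}

\section{SPDE flocking in the case of common noise}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the defect.} Let $b=\ip uf/U^2$, with $b=0$ where $U=0$. By \eqref{eq:f} we have $|b|\le C_a/2$ before $\tau$. Lemma \ref{lem:frame} applied to \eqref{eq:uw} gives
\[
\dd(U^2)=\big(2(b-C_a)+\sigma^2\big)U^2\dd t+2\sigma U^2\dd B.
\]
By \ref{F:gbm},
\begin{equation}\label{eq:U}
U_t=U_0\Gamma^{C_a}_t\exp\Big(\int_0^tb_s\dd s\Big),\qquad \dd U=(b-C_a)U\dd t+\sigma U\dd B.
\end{equation}
This proves (a), since $b=0$ for a constant kernel.

\emph{Step 2: the Lyapunov function.} For (b) we may assume $M<\infty$. Averaging the identities of Lemma \ref{lem:frame} for $u$ and $w$ gives
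\[
\dd(R^2)=\big(2\ip jF+\sigma^2U^2\big)\dd t+2\sigma\ip ju\dd B.
\]
We have $R>0$ because $\int\rho=1$. Put $q=\ip ju/R$, so that $|q|\le U$. Then
\[
\dd R=\Big(-C_aq+\frac{\ip jf}{R}+\frac{\sigma^2(U^2-q^2)}{2R}\Big)\dd t+\sigma q\dd B.
\]
Let $V=R+3U$. Both $\ip jf/R$ and $bU$ are at most $\|f\|$, so adding \eqref{eq:U} yields
\[
\dd V=A\dd t+\sigma(3U+q)\dd B,\qquad
A\le-C_a(3U+q)+4\|f\|+\frac{\sigma^2U^2}{2R}.
\]

\emph{Step 3: the supermartingale.} Let $\varrho=\inf\{t:V_t\ge M\}$, and note that $\varrho\le\tau$. Before $\varrho$, \eqref{eq:f} gives $V\|f\|\le C_aRU/2$. Also $V\le(1+3\sqrt2)R\le6R$ and $\sigma^2\le C_a$. Therefore
\begin{align*}
2VA/C_a&\le-2(3U+q)(R+3U)+4RU+6U^2\\
&\le-6U(3U+q)+6U^2,
\end{align*}
where the second line uses $3U+q\ge2U$. Take $p=1+C_a/\sigma^2$. The drift of $V^p$ is $\frac p2V^{p-2}$ times
\[
2VA+(p-1)\sigma^2(3U+q)^2\le C_a\big[(3U+q)(q-3U)+6U^2\big]=C_a(q^2-3U^2)\le0.
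\]
Thus $V^p_{t\wedge\varrho}$ is a nonnegative local supermartingale. On $\{\tau<\infty\}$ it reaches $M^p$, so \ref{F:ville} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ACD}]
In (i), the range of $\alpha$ gives $\alpha<1$ and $\chi(\alpha)<1$. Hence $\sigma^2<C_a$ and $p\ge\alpha C_a/\sigma^2$. Since $V_0/M\le(1+3\sqrt2)R_*/M\le\chi(\alpha)$, the bound \eqref{eq:main} gives $\PP(\tau<\infty)\le\chi(\alpha)^{\alpha C_a/\sigma^2}$.

In (ii) we have $p\ge2$, so
\[
\PP(\tau<\infty)\le\EE\min\{1,V_0/M\}^p\le\frac{2\EE R_0^2+18\EE U_0^2}{M^2}\le\frac{|\vb|}{M}=\frac{4\theta\|g\|}{C_a}.\qedhere
\]
\end{proof}

To check Remark \ref{rem:sharp}, use $b\ge-C_a/2$ in \eqref{eq:U}. On $\{\tau=\infty\}$ this gives $U_0\Gamma_t^{3C_a/2}\le U_t<\sqrt2M$ for all $t$. The law of the supremum in \ref{F:gbm} then gives the lower bound.

\section{Well-posedness for the independent noise case}\label{app:wp-iid}

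Put $h_z=\sigma N^{-1/2}\sqrt{\lambda_zk}\,e_z$ and $\hb_z=\int h_z$. Any solution of \eqref{eq:iid} satisfies $\int\rho=1$ and
\begin{equation}\label{eq:k}
k(t)=e^{-\gamma t}T_{D_t}k_0,\qquad \dd D=\vb\dd t,\qquad \dd\vb=\sum\nolimits_z\hb_z\dd\beta_z,
\end{equation}
with $D_0=0$. By the product rule it also satisfies
\begin{equation}\label{eq:uw-iid}
\begin{aligned}
\dd u&=(\vb\,\partial_xu-C_au)\dd t+\sum\nolimits_z(h_z-\hb_z\rho)\dd\beta_z,\\
\dd w&=(-\vb\,\partial_xw-C_au)\dd t+\sum\nolimits_z(h_z+\hb_z\rho)\dd\beta_z.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:wp-iid}]
By splitting $\Omega$ into $\cF_0$-events, we may assume that the norms of the data are bounded. As $\sqrt{k_0}\in H^1$, the map $y\mapsto T_y\sqrt{k_0}$ is bounded and Lipschitz into $L^2$. So \eqref{eq:k} is a closed SDE for $(D,\vb)$ with Lipschitz coefficients, and it determines $\vb$ and $k\ge0$ for all times. The process $k$ is continuous in $H^1$, because $H^1$ is an algebra.

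Now substitute $\rho=(w-u)/(2\vb)$ in \eqref{eq:uw-iid}. By Lemma \ref{lem:frame}, this gives an affine SDE for $(T_Du,T_{-D}w)$. Its coefficients are Lipschitz with linear growth in $L^2$ as long as $|\vb|$ stays above a positive constant. The same is true in $H^1$ under the additional hypotheses, since $\|\sqrt k\,e_z\|_{H^1}\le C\|\sqrt k\|_{H^1}\|e_z\|_{W^{1,\infty}}$. Fact \ref{F:sde} gives existence, uniqueness, continuity and the moment bound.

It remains to return to \eqref{eq:iid}. Adding the two equations gives the equation for $j=(u+w)/2$. Subtracting them gives $\dd(\vb\rho)=-\vb\,\partial_xj\dd t+\rho\dd\vb$, and It\^o's formula for the quotient by $\vb$ yields $\dd\rho=-\partial_xj\dd t$. Hence $\int\rho=1$ and $\dd\int u=-C_a(\int u)\dd t$. Thus $\int u=0$, that is, $\vb=\int j$.
\end{proof}

\section{SPDE flocking in the case of i.i.d.\ noise}\label{app:iid}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
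All processes below are stopped at $\tau$.

\emph{Step 1: the size of the noise.} By \eqref{eq:k}, $\kappa_t:=\|k(t)\|=e^{-\gamma t}\|k_0\|$, and $\int k\le|\T|^{1/2}\kappa$. Before $\tau$ we have $\|\rho\|^2\le R^2/\vb^2\le4\Tr$. Using Bessel's inequality for $\sum_z\hb_z^2$, we obtain
\begin{equation}\label{eq:nu}
\sum_z\hb_z^2\le\frac{K\sigma^2}{4N}\kappa,\qquad
\nu:=\sum_z\big(\|h_z\|^2+\hb_z^2\|\rho\|^2\big)\le K\cS^2\kappa\le\frac{C_a}4\kappa.
\end{equation}

\emph{Step 2: the defect.} Put $\tU^2=U^2+\kappa$ and $\tR^2=R^2+\kappa$. Lemma \ref{lem:frame} applied to \eqref{eq:uw-iid} gives
\begin{align*}
\dd(\tU^2)&=\Big(-2C_aU^2-\gamma\kappa+\sum_z\|h_z-\hb_z\rho\|^2\Big)\dd t+2\sum_z\ip u{h_z-\hb_z\rho}\dd\beta_z,\\
\dd(\tR^2)&=\big(-2C_a\ip ju-\gamma\kappa+\nu\big)\dd t+2\sum_z\big(\ip j{h_z}+\ip{\vb\rho}{\hb_z\rho}\big)\dd\beta_z.
\end{align*}
We have $\sum_z\|h_z-\hb_z\rho\|^2\le2\nu$. By \eqref{eq:nu} and $\gamma\ge\frac32C_a$, the first drift is at most $-C_a\tU^2$ and the second is at most $2C_a\tR\tU$. In particular $e^{C_a(t\wedge\tau)}\tU^2_{t\wedge\tau}$ is a nonnegative local supermartingale, and \ref{F:ville} proves (a).

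\emph{Step 3: the Lyapunov function.} The square root is concave, so It\^o's formula gives
\[
\dd\tU\le-\tfrac12C_a\tU\dd t+\dd m^{(1)},\qquad \dd\tR\le C_a\tU\dd t+\dd m^{(2)}.
\]
Here $m^{(1)},m^{(2)}$ are local martingales started at zero. By Cauchy--Schwarz, $\dd\langle m^{(1)}\rangle\le2\nu\dd t$ and $\dd\langle m^{(2)}\rangle\le\nu\dd t$. (The process $\tU$ can vanish only if $k_0=0$. In that case there is no noise, $\tU_t=e^{-C_at}U_0$, and the inequalities still hold.) The drifts cancel in $\tR+2\tU$. With $m=m^{(2)}+2m^{(1)}$ we get
\[
\tR+2\tU\le\tR_0+2\tU_0+m,\qquad
\langle m\rangle_\tau\le(1+2\sqrt2)^2\int_0^\tau\nu\dd t\le\frac{15K\cS^2\|k_0\|}{\gamma}.
\]
Likewise, \eqref{eq:k} and \eqref{eq:nu} give $\langle\vb\rangle_\tau\le K\sigma^2\|k_0\|/(4N\gamma)$.

Suppose that $\tR_0+2\tU_0\le M/2$ and $\tau<\infty$. Then either $m_\tau\ge M/2$ or $|\vb_\tau-\vb_0|\ge|\vb_0|/2$. By \ref{F:ville}, these two events have conditional probabilities at most
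\[
\exp\Big(-\frac{\gamma M^2}{120K\cS^2\|k_0\|}\Big)\qquad\text{and}\qquad
2\exp\Big(-\frac{\gamma N\vb_0^2}{2K\sigma^2\|k_0\|}\Big).
\]
Since $M^2/\cS^2=N\vb_0^2/\sigma^2$, this proves (b).
\end{proof}

\section{Error proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
The mean particle velocity is conserved because $a$ is even. It\^o's formula gives
\[
\dd(S^2)=\Big(\sigma^2S^2-\frac1{N^2}\sum_{i,l}a(x_i-x_l)(v_i-v_l)^2\Big)\dd t+2\sigma S^2\dd B.
\]
As $N^{-2}\sum_{i,l}(v_i-v_l)^2=2S^2$, fact \ref{F:gbm} yields $S_t\le S_0\Gamma_t^{a_{\min}}$.

Put $u_\ve=j_\ve-\vb\rho_\ve=N^{-1}\sum_i(v_i-\vb)\phi_\ve(\cdot-x_i)$. Every probability density has $H^{-1}$ norm at most $c_\T$, so $\|u_\ve\|_{H^{-1}}\le c_\T S$. With Theorem \ref{thm:main}(a), the difference $h=u-u_\ve$ satisfies
\begin{equation}\label{eq:h}
\|h(t)\|_{H^{-1}}\le U_0\Gamma_t^{C_a/2}+c_\T S_0\Gamma_t^{a_{\min}},\qquad t\le\tau.
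\end{equation}

The mollified densities obey the exact continuity equation $\partial_t\rho_\ve=-\partial_xj_\ve$. Hence $r=\rho-\rho_\ve$ solves $\partial_tr+\vb\,\partial_xr=-\partial_xh$, and Duhamel's formula gives
\[
\|r(t)\|_{H^{-2}}\le\|r(0)\|_{H^{-2}}+\int_0^t\|h(s)\|_{H^{-1}}\dd s.
\]
Since $\Delta=(r,\vb r)+(0,h)$, it follows that
\[
\|\Delta(t)\|_{\bH}\le\sqrt2\,\|\Delta(0)\|_{\bH}+\sqrt2\,|\vb|\int_0^t\|h(s)\|_{H^{-1}}\dd s+\|h(t)\|_{H^{-1}}.
\]
Insert \eqref{eq:h}, take the supremum over $t\le\tau$, and take expectations. By \ref{F:gbm}, $\Gamma^\mu$ is independent of $\cF_0$, with $\EE\int_0^\infty\Gamma^\mu_t\dd t=1/\mu$ and $\EE\sup_t\Gamma^\mu_t=1+\sigma^2/(2\mu)$. Since $2\sqrt2\le3$, the theorem follows.
\end{proof}

\end{document}
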